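\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Var}{Var}
\newcommand{\rj}{\llbracket\rho\rrbracket}
\newcommand{\ls}{\lesssim}
\newcommand{\na}{\nabla_\ast}
\newcommand{\De}{\Delta_\ast}
\newcommand{\TT}{\mathrm{T}^2}
\newcommand{\Hb}{{}_0H^1}
\newcommand{\Ht}{{}^0H^1}
\newcommand{\Bb}{{}_0B^{1/2}}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\Z}{\mathcal Z}
\newcommand{\T}{\mathcal T}
\newcommand{\D}{\mathbb D}
\newcommand{\U}{\mathbb U}
\newcommand{\PP}{\mathbb P}

\title[Viscous surface-internal waves at critical regularity]{The viscous surface-internal wave problem: critical regularity, sharp decay and the stability threshold}
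\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study two horizontally periodic layers of viscous incompressible fluid under gravity, with a free upper surface, a free interface and a curved rigid bottom. We prove global well-posedness for velocities small in $B^{1/2}_{2,1}$ and surfaces small in $B^2_{2,1}$. These spaces are scaling-critical. No compatibility conditions on the initial stress are needed, and the estimates are uniform as the surface tensions vanish. Any additional $H^s$ regularity of the surfaces stays bounded for all time, and their $H^r$ norms decay like $t^{r-s}$. Without surface tension this rate is optimal, and the critical velocity space cannot be replaced by $H^{1/2}$. Finally, we show that the flat state is nonlinearly unstable when the interfacial tension equals the critical Rayleigh--Taylor value. This decides its stability for every choice of the parameters.
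\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem in Eulerian coordinates}

Two immiscible viscous fluids are stacked between a rigid bottom and an atmosphere at constant pressure. We ask how rough a small perturbation of their flat equilibrium may be, how fast it decays, and for which parameters the equilibrium is stable.

Let $\TT=(\mathbb R/2\pi L_1\mathbb Z)\times(\mathbb R/2\pi L_2\mathbb Z)$ and $0<b\in C^\infty(\TT)$. The fluids occupy
\[
\Omega_+(t)=\{\eta_-<y_3<1+\eta_+\},\qquad \Omega_-(t)=\{-b<y_3<\eta_-\},
\]
with upper surface $\Gamma_+(t)$, interface $\Gamma_-(t)$ and bottom $\Sigma_b$. Their densities $\rho_\pm$ and viscosities $\mu_\pm$, and the gravity $g$, are positive constants. The surface tensions are $\sigma_\pm\ge0$. We usually drop the subscripts $\pm$. We put $\rj=\rho_+-\rho_-$ and
\[
\tilde\rho=\rho_+,\quad \{f\}=f_+\ \text{ on the upper surface};\qquad
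\tilde\rho=-\rj,\quad \{f\}=f_--f_+\ \text{ on the interface}.
\]
A star marks horizontal components and derivatives. Let $\D v=\nabla v+\nabla v^T$ and $S(q,v)=qI-\mu\D v$, and let $n$ be the upward unit normal. After the hydrostatic pressure is subtracted, the equations are
\begin{equation}\label{euler}
\begin{cases}
\rho(\partial_tv+v\cdot\nabla v)+\nabla q=\mu\Delta v,\quad \dv v=0&\text{in }\Omega_\pm(t),\\
\{S(q,v)\}n=\phi\, n,\quad \partial_t\eta=v\cdot(-\na\eta,1)&\text{on }\Gamma_\pm(t),\\
v_+=v_-\ \text{ on }\Gamma_-(t),\qquad v=0\ \text{ on }\Sigma_b,
\end{cases}
\end{equation}
where
\[
\phi=\tilde\rho g\eta-\sigma H,\qquad H=\dv_\ast(\na\eta/\Upsilon),\qquad \Upsilon=\sqrt{1+|\na\eta|^2}.
\]
We assume that $\eta_\pm$ have mean zero initially. Conservation of volume propagates this condition.

The linear part of $\phi$ is $A\eta$, where $A=\tilde\rho g-\sigma\De$. Define $\sigma_c=\rj g\max\{L_1^2,L_2^2\}$, a number of either sign. The symbol of $A$ satisfies
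\begin{equation}\label{coercive}
A(k)\approx1+\sigma|k|^2\qquad\text{for all }0\ne k\in L_1^{-1}\mathbb Z\times L_2^{-1}\mathbb Z
\end{equation}
on both surfaces exactly when $\sigma_->\sigma_c$. We call this the \emph{stable case}. It includes $\rj<0$ with arbitrary $\sigma_\pm\ge0$. What remains is the \emph{neutral case} $\rj=\sigma_-=0$ and the \emph{unstable case} $\rj>0$, $\sigma_-\le\sigma_c$.

\subsection{Reformulation in Lagrangian coordinates}

Let $\Omega=\{-b<x_3<1\}$. It is divided by $\Sigma_-=\{x_3=0\}$ into the layers $\Omega_\pm$. Put $\Sigma_+=\{x_3=1\}$ and $\Sigma=\Sigma_+\cup\Sigma_-$. Set $z_+=x_3-1$, $z_-=x_3$ and $\ell=\frac13\min\{1,\min b\}$, and fix $\chi_0\in C_c^\infty(-\ell,\ell)$ equal to $1$ near $0$. For small $\eta$ the map
\begin{equation}\label{theta}
\Theta[\eta]=\mathrm{id}+\bar\eta e_3,\qquad \bar\eta=\sum_\pm\chi_0(z_\pm)e^{z_\pm^2\De}\eta_\pm,
\end{equation}
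sends $\Omega_\pm$ onto the fluid layers. The function $\bar\eta$ is half a derivative smoother than $\eta$, on all of $\Omega$.

Let $X=\mathrm{id}+\xi$ be the flow of $v$ with $X(0)=\Theta[\eta_0]$. Put $u=v\circ X$, $J=\det\nabla X$ and $\A=(\nabla X)^{-T}$. A subscript $\A$ on an operator means that $\partial_i$ is replaced by $\A_{ij}\partial_j$. On $\Sigma$ we have $\xi_3=\eta\circ X_\ast$, and $n$ is the unit vector in the direction $\partial_1X\times\partial_2X$.

Let $\Pi$ subtract the mean on each of $\Sigma_\pm$. Adding a function of time to the pressure in each layer, we may replace $\phi\circ X_\ast$ by $\Pi(\phi\circ X_\ast)$. If $p$ is the resulting Lagrangian pressure, \eqref{euler} becomes
\begin{equation}\label{lag}
\begin{cases}
\partial_t\xi=u,\quad\rho\partial_tu-\mu\Delta_\A u+\nabla_\A p=0,\quad\dv_\A u=0&\text{in }\Omega_\pm,\\
\{pI-\mu\D_\A u\}n=\Pi(\phi\circ X_\ast)\,n&\text{on }\Sigma,\\
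u_+=u_-\ \text{ on }\Sigma_-,\qquad u=0\ \text{ on }\Sigma_b.
\end{cases}
\end{equation}

\subsection{Previous work}

The theory for a single layer goes back to Beale \cite{B1,B2}. Without surface tension, Guo and Tice \cite{GT} obtained global periodic solutions with almost exponential decay. Their two-tier energy method plays the decay of low norms against the possible growth of the highest norm of $\eta$. Tan and Wang \cite{TW} justified the limit of vanishing surface tension in that framework.

For the infinite slab, Wang \cite{W} removed a low-frequency hypothesis. Gui \cite{G} gave a Lagrangian proof that needs no compatibility conditions on time derivatives, though it still uses several tangential derivatives of the data. At lower regularity there are local results of Ren, Xiang and Zhang \cite{RXZ} and of Gui and Li \cite{GL}. The latter allows $\eta_0\in H^s$ and $\langle\na\rangle^{s-1}u_0\in H^1$ with $s>2$.

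For \eqref{euler} itself the reference result is that of Wang, Tice and Kim \cite{WTK}. For $\sigma_\pm=0$ and $\rj<0$, they prove global existence and algebraic decay for data small in $H^{4N}\times H^{4N+1/2}$, $N\ge3$, under $2N$ compatibility conditions. For $\sigma_\pm>0$ and $\sigma_->\sigma_c$, they prove exponential decay for compatible data small in $H^2\times H^3$. The compressible analogue, with the vanishing surface tension limit, is in \cite{JTW}. Wang and Tice \cite{WT} proved nonlinear instability for $\sigma_-<\sigma_c$, and Wilke \cite{Wi} found the same threshold in a cylinder, together with a subcritical bifurcation. Their stability and instability theorems exclude $\sigma_-=\sigma_c$.

Global solutions in critical spaces have been constructed for one fluid of infinite depth, with neither gravity nor surface tension. See Danchin, Hieber, Mucha and Tolksdorf \cite{DHMT}, Ogawa and Shimizu \cite{OS}, and the related theory of Shibata and Watanabe \cite{SW}. These works combine Lagrangian coordinates with maximal $L^1$-regularity in time, as Danchin and Mucha \cite{DM} did for inhomogeneous fluids. We follow the same general strategy. The new difficulty is the restoring force $\phi$: gravity damps frequency $k$ only at the rate $|k|^{-1}$, and the curvature involves two derivatives of the flow map.

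\section{Main results}

\subsection{Notation}\label{notation}

We write $B^s=B^s_{2,1}$. The spaces $\ddot H^s$ and $\ddot B^s$ are defined separately on $\Omega_+$ and $\Omega_-$. The norm of $\ddot H^s$ is $\|\cdot\|_s$, and for $v$ it is taken on the moving layers. Norms on $\Sigma$ are written $|\cdot|_s$ and $|\cdot|_{B^s}$. We use $\Delta_j$ for the horizontal Littlewood--Paley blocks and $|D|=\sqrt{-\De}$.

The subspaces of $H^1(\Omega)$ with zero trace on $\Sigma_b$ and on $\Sigma_+$ are $\Hb$ and $\Ht$. Let $H^\ast=(\Ht)^\ast$, with norm $\|\cdot\|_\ast$. For $w\in L^2$ we define $\dv w\in H^\ast$ by $\varphi\mapsto-\int w\cdot\nabla\varphi$. The space $\Bb$ consists of the functions on $\Omega$ whose extension by zero below $\Sigma_b$ lies in $B^{1/2}(\{x_3<1\})$. It equals $(L^2,\Hb)_{1/2,1}$ by Lemma \ref{lift}.

Let $0<T\le\infty$, $0<\alpha<1$, and let $Y$ be a Banach space. We write $L^1Y=L^1(0,T;Y)$. The space $\T^\alpha Y$ consists of those $f\in L^1Y$ whose extension by zero lies in $B^\alpha_{1,1}(\mathbb R;Y)$. Define
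\begin{align*}
\mathbb F&=L^1\ddot B^{1/2}\cap\T^{1/4}L^2,&
\PP&=L^1\ddot B^{3/2}\cap\T^{1/4}\ddot H^1,\\
\mathbb G&=\PP\cap\T^{3/4}L^2,&
\mathbb K&=L^1B^1(\Sigma)\cap\T^{1/4}H^{1/2}(\Sigma).
\end{align*}
The velocity space $\U$ is given by the conditions
\[
u\in L^1\ddot B^{5/2}\cap\T^{1/4}\ddot H^2\cap\T^{3/4}\,\Hb,\qquad \partial_tu\in L^1\,\Bb\cap\T^{1/4}L^2,\qquad u(0)\in\Bb,
\]
and its norm is the sum of the corresponding norms. We write $\U(T)$, etc., when the interval matters. The gradient maps $\U$ to $\mathbb G$ and $\PP$ to $\mathbb F$. In particular $\nabla u\in L^1L^\infty$ for $u\in\U$.

A \emph{solution on $[0,T)$} is a pair $(u,p)$ that lies in $\U(T')\times\PP(T')$ for all $T'<T$ and satisfies \eqref{lag}, with $X(t)$ bi-Lipschitz and $X(t,\Sigma_\pm)$ graphs. We measure its size by
\[
\Z(t)=\|v(t)\circ\Theta[\eta(t)]\|_{\Bb}+|\eta(t)|_{B^2}.
\]
Data are \emph{admissible} if $\eta_0\in B^2(\Sigma)$ has mean zero, $u_0\in\Bb$, and $w_0:=(J\A^Tu)|_{t=0}$ satisfies $\dv w_0=0$. The last condition says that $v_0$ is divergence free.

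Implicit constants may depend on $b$, $L_i$, $\rho_\pm$, $\mu_\pm$, $g$ and on a compact set $\mathcal K$ containing $\sigma=(\sigma_+,\sigma_-)$. They do not depend on $T$ or on the particular $\sigma\in\mathcal K$.

\subsection{Global well-posedness and decay}

\begin{theorem}\label{gwp}
Let $\mathcal K$ be a compact subset of $\{\sigma_\pm\ge0,\ \sigma_->\sigma_c\}$. There is $\delta>0$ such that, for $\sigma\in\mathcal K$, all admissible data with $\Z(0)\le\delta$ generate a solution on $[0,\infty)$ with
\[
\|u\|_{\U(\infty)}+\|p\|_{\PP(\infty)}+\sup_{t\ge0}\Z(t)\ls\Z(0).
\]
Any solution with the same data coincides with this one on its interval of existence. As an element of $\U(\infty)\times\PP(\infty)$, the solution is analytic in $(\eta_0,w_0)$ and continuous in $\sigma\in\mathcal K$.

The same statements hold in the neutral case, for compact $\mathcal K\subset[0,\infty)\times\{0\}$.
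\end{theorem}

\begin{theorem}\label{decay}
Consider the solution of Theorem \ref{gwp} in the stable case, and let $\sigma_\ast=\min\{\sigma_+,\sigma_-\}$.
\begin{enumerate}
\item We have $\Z(t)\to0$ as $t\to\infty$, and $\Z(t)\ls e^{-c\sqrt{\sigma_\ast}\,t}\Z(0)$.
\item Let $s>2$ and $M:=|\eta_0|_s+\|u_0\|_{s-3/2}<\infty$, or let $s=2$ and $M:=\Z(0)$. There is a constant $C=C(s,M)$ such that, for $0\le r\le s$ and $t\ge0$,
\begin{gather*}
|\eta(t)|_r\le C(1+t)^{r-s},\qquad \|v(t)\|_0\le C(1+t)^{-s},\\
\Z(t)+\int_t^\infty\|u\|_{\ddot B^{5/2}}\,d\tau\le C(1+t)^{2-s}.
\end{gather*}
\end{enumerate}
\end{theorem}

\begin{remark}
The homogeneous versions of the norms in $\Z$ are invariant under the Navier--Stokes scaling, and $B^2_{2,q}(\TT)$ embeds in the Lipschitz functions only for $q=1$. If $\rj<0$ we may take $\mathcal K=[0,1]^2$. Thus Theorem \ref{gwp} contains the limit of vanishing surface tension, globally in time and in the full norm of the solution.
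\end{remark}

\begin{remark}
The number $M$ need not be small, and $\delta$ does not depend on $s$. For the data of \cite{WTK} without surface tension we may take $s=4N+1/2$. In \cite{WTK} the bound for $|\eta|_{4N+1/2}^2$ grows linearly in time, and $|\eta|_{2N+4}=O(t^{4-2N})$. Here the first quantity is bounded and the second is $O(t^{7/2-2N})$. Unlike \cite{WTK}, we do not estimate $u$ beyond $\ddot B^{5/2}$. High regularity of $u$ up to $t=0$ would require the compatibility conditions that we have dropped.
\end{remark}

The proof of Theorem \ref{gwp} is a contraction argument on the whole half-line. It has three ingredients.

First, we prove maximal $L^1$-regularity for the two-phase Stokes system at the exponent $1/2$, where traces begin to exist. We obtain the time regularity first, from an $L^2$ resolvent estimate and a dyadic multiplier argument of the kind used by Amann \cite{Am}. The spatial regularity then follows from the stationary theory.

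Second, the linearized surface equation reduces to $\partial_t\zeta+\omega(D)\zeta=\text{lower order terms}$, with $\omega(k)\approx|k|^{-1}+\sigma|k|$. In $L^1$ in time, the smoothing of the Stokes flow exactly compensates for the weak damping. The interpolation idea of \cite{GT} is used here only to control the lower order terms.

Third, we take $\zeta=A^{-1}\Pi(\phi\circ X_\ast)$ as the surface unknown. The normal force is then exactly linear, and no derivative is lost, uniformly in $\sigma$.

Higher regularity of the surfaces follows from the analytic dependence on the data and a relabelling of the particles. This is a version of Angenent's parameter trick \cite{An}; see also \cite{PS}.

\subsection{Sharpness and instability}

\begin{theorem}\label{sharp}
Let $\rj<0$ and $\mathcal K=[0,1]^2$. All the data below are smooth and satisfy $\Z(0)\le\delta$.
\begin{enumerate}
\item Let $\sigma_\ast=0$, $s\ge2$ and $0\le r\le s$. There is $c>0$ such that for every $t\ge0$ some data with $M\le1$ give $|\eta(t)|_r\ge c(1+t)^{r-s}$. If instead $\sigma_\ast>0$, some nonzero data give $\Z(t)\ge c\Z(0)$ for all $t\le c/\sqrt{\sigma_\ast}$, with $c>0$ independent of $\sigma$.
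\item Let $\sigma_\pm=0$. There are data with $\eta_0^n=0$ and $v_0^n\to0$ in $B^{1/2}_{2,q}(\Omega)$ for every $q>1$, in particular in $H^{1/2}$, and there are times $t_n\to0$, such that $\inf_n\|\na\eta^n(t_n)\|_{L^\infty}>0$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{unstable}
Let $\rj>0$, $0\le\sigma_-\le\sigma_c$ and $\sigma_+\ge0$. Choose $i$ with $L_i=\max\{L_1,L_2\}$. There is $\delta_\ast>0$ such that, for all small $\varepsilon>0$, the solution with
\[
v_0=0,\qquad\eta_{0,+}=0,\qquad\eta_{0,-}=\varepsilon\cos(x_i/L_i)
\]
exists up to a time at which $\Z>\delta_\ast$. If $\sigma_\pm>0$, it also reaches $|\eta_-|_0\ge\vartheta_\ast$, with $\vartheta_\ast>0$ independent of $\varepsilon$.
\end{theorem}

\begin{remark}
By Theorems \ref{gwp} and \ref{unstable}, the flat state is Lyapunov stable with respect to $\Z$ if and only if $\rj\le0$ or $\sigma_->\sigma_c$. In the neutral case it is not asymptotically stable, because every interface at rest under a flat upper surface is an equilibrium.

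The new case in Theorem \ref{unstable} is $\sigma_-=\sigma_c$, where the linearized problem has no growing mode. We use negative energy and a virial identity. Direct Lyapunov arguments for instability of a capillary layer appear in \cite{MPS}.
\end{remark}

\subsection{Plan of the paper}

Section \ref{stokes} treats the two-phase Stokes system. Section \ref{secgwp} proves Theorem \ref{gwp}, Section \ref{secdecay} proves Theorem \ref{decay}, and Section \ref{secsharp} proves Theorems \ref{sharp} and \ref{unstable}. The facts we need about function spaces are in Appendix \ref{app}.

\section{Two-phase Stokes problems}\label{stokes}

\subsection{The stationary and resolvent problems}

Consider
\begin{equation}\label{res}
\lambda\rho u-\mu\Delta u+\nabla p=f,\quad\dv u=d\ \text{ in }\Omega_\pm,\qquad\{S(p,u)\}e_3=F\ \text{ on }\Sigma,\qquad u\in\Hb.
\end{equation}
We use two published results. The first is Korn's inequality $\|u\|_1\ls\|\D u\|_0$ on $\Hb$ \cite[Lemma 2.7]{B1}. The second is \cite[Theorem 3.1]{WTK}: for $\lambda=0$ and $r=2,3$, problem \eqref{res} has a unique solution in $\ddot H^r\times\ddot H^{r-1}$ whenever the right side of
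\begin{equation}\label{ell}
\|u\|_r+\|p\|_{r-1}\ls\|f\|_{r-2}+\|d\|_{r-1}+|F|_{r-3/2}
\end{equation}
is finite, and this estimate holds. Real interpolation gives
\begin{equation}\label{ellB}
\|u\|_{\ddot B^{5/2}}+\|p\|_{\ddot B^{3/2}}\ls\|f\|_{\ddot B^{1/2}}+\|d\|_{\ddot B^{3/2}}+|F|_{B^1}.
\end{equation}

Let $(\cdot,\cdot)$ be the bilinear $L^2$ pairing, $\mathfrak a(u,z)=\frac12(\mu\D u,\D z)$ and $\mathcal V=\{z\in\Hb:\dv z=0\}$. Solutions of \eqref{res} satisfy
\begin{equation}\label{green}
\lambda(\rho u,z)+\mathfrak a(u,z)-(p,\dv z)+\int_\Sigma F\cdot z=(f-\mu\nabla d,z),\qquad z\in\Hb.
\end{equation}

\begin{lemma}\label{resolvent}
Let $\lambda\in i\mathbb R$, $\Lambda=(1+|\lambda|)^{1/2}$, $f\in L^2$ and $d,G\in\ddot H^1$. Then \eqref{res} with $F=\{G\}$ has a unique solution, and
\[
\Lambda^2\|u\|_0+\Lambda\|u\|_1+\|u\|_2+\|p\|_1\ls\|f\|_0+\|(d,G)\|_1+\Lambda\|(d,G)\|_0+\Lambda^2\|d\|_\ast.
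\]
\end{lemma}

\begin{proof}
Suppose first that $d=G=0$. The Lax--Milgram lemma gives a unique weak solution in $\mathcal V$, with $\|u\|_1^2+|\lambda|\|u\|_0^2\ls\|f\|_0\|u\|_0$. It coincides with the strong stationary solution for the force $f-\lambda\rho u$, so \eqref{ell} gives the estimate. Existence in general follows by subtracting a stationary solution.

For the general estimate, let $(z,\pi)$ solve \eqref{res} with data $(\bar u,0,0)$, where $\bar u$ is the complex conjugate. By the first case,
\[
\Lambda^2\|z\|_0+\Lambda\|z\|_1+\|\pi\|_1+\|z\|_2\ls\|u\|_0.
\]
Applying \eqref{green} to both solutions, we get
\[
\|u\|_0^2=(f-\mu\nabla d,z)-\int_\Sigma\{G\}\cdot z-(\pi,d).
\]
The trace inequality $|z|_0^2\ls\|z\|_0\|z\|_1$, applied to $z$ and to $G$, bounds the boundary integral by $C\Lambda^{-2}(\|G\|_1+\Lambda\|G\|_0)\|u\|_0$. The boundary condition for $(z,\pi)$ says that $\pi-2\mu\partial_3z_3\in\Ht$. Hence
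\[
|(\pi,d)|\ls(\|d\|_\ast+\Lambda^{-1}\|d\|_0)\|u\|_0.
\]
This proves the bound for $\Lambda^2\|u\|_0$. The other bounds follow from \eqref{ell} and interpolation.
\end{proof}

For $\varphi=(\varphi_+,\varphi_-)$ of mean zero, define
\[
V_\pm=\chi_0(z_\pm)(1+|z_\pm||D|)e^{-|z_\pm||D|}\varphi_\pm,\qquad
\mathcal W\varphi=\sum_\pm(-\na\De^{-1}\partial_3V_\pm,\ V_\pm).
\]
This field is divergence free, vanishes near $\Sigma_b$, and equals $\varphi e_3$ on $\Sigma$. By Plancherel's theorem,
\begin{equation}\label{W}
\|\mathcal W\varphi\|_j\ls|\varphi|_{j-1/2},\qquad j=0,1.
\end{equation}

For $\psi\in H^{-1/2}(\Sigma)$, let $U\psi\in\mathcal V$ be the stationary flow driven by the normal force $\psi$. That is, $\mathfrak a(U\psi,z)=-\int_\Sigma\psi z_3$ for all $z\in\mathcal V$. Then $\|U\psi\|_1\ls|\psi|_{-1/2}$.

\begin{lemma}\label{symbol}
Let $\nu_+=2\mu_+$ and $\nu_-=2(\mu_++\mu_-)$. For $\psi\in H^{1/2}(\Sigma)$ of mean zero,
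\[
(U\psi)_3|_\Sigma=-(\nu|D|)^{-1}\psi+R\psi,\qquad|R\psi|_{5/2}\ls|\psi|_{-2}.
\]
\end{lemma}

\begin{proof}
Give $\mathcal W\varphi$ the pressure $\pi=\sum_\pm2\mu\chi_0(z_\pm)\operatorname{sgn}(z_\pm)|D|e^{-|z_\pm||D|}\varphi_\pm$. Direct computation shows that this pair solves the homogeneous stationary Stokes equations wherever the cutoffs are locally constant. At $z_\pm=0$ we have $\partial_3V_\pm=0$ and $\partial_3^2V_\pm=\De V_\pm$. Hence $\D(\mathcal W\varphi)e_3=0$ on both sides of $\Sigma$, and $\{S\}e_3=-\nu|D|\varphi\,e_3$.

Take $\varphi=-(\nu|D|)^{-1}\psi$. Then $U\psi-\mathcal W\varphi$ solves \eqref{res} with $\lambda=0$, $d=0$, $F=0$ and a force supported where the cutoffs vary. There the symbols decay exponentially in $|k|$, so the $H^1$ norm of the force is $O(|\psi|_{-2})$. Apply \eqref{ell} with $r=3$.
\end{proof}

Let $\mathcal L$ be the positive self-adjoint operator defined by the form $\mathfrak a$ on the closure of $\mathcal V$ in $L^2(\rho\,dx)$. Its form domain is $\mathcal V$, and $\|w\|_{j+2}\ls\|\mathcal Lw\|_j$ for $j=0,1$ by \eqref{ell}. For $w\in\mathcal V$ the spectral theorem therefore gives $\|e^{-t\mathcal L}w\|_{j}\ls t^{-(j-1)/2}e^{-ct}\|w\|_1$ for $j=2,3$. By interpolation,
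\begin{equation}\label{semigroup}
\|e^{-t\mathcal L}w\|_{\ddot B^{5/2}}\ls t^{-3/4}e^{-ct}\|w\|_1.
\end{equation}

\subsection{The time-dependent problem}

Consider
\begin{equation}\label{tstokes}
\begin{cases}
\rho\partial_tu-\mu\Delta u+\nabla p=f,\quad\dv u=d&\text{in }\Omega_\pm,\\
\{S(p,u)\}e_3=\{G\}+\psi e_3&\text{on }\Sigma,\\
u(0)=u_0.
\end{cases}
\end{equation}
The data are assumed to satisfy $d(0)=\dv u_0$ in $H^\ast$ and
\[
\mathcal N:=\|f\|_{\mathbb F}+\|(d,G)\|_{\mathbb G}+\|\partial_td\|_{\T^{1/4}H^\ast}+\|\psi\|_{\mathbb K}+\|u_0\|_{\Bb}<\infty.
\]

\begin{theorem}\label{maxreg}
For $0<T\le\infty$, problem \eqref{tstokes} has a unique solution in $\U\times\PP$, and $\|u\|_\U+\|p\|_\PP\ls\mathcal N$.
\end{theorem}

\begin{proof}
Uniqueness follows from the energy identity and \eqref{ell}.

\emph{Step 1. Reductions.} The function $\tilde\psi=\sum_\pm\mathbf 1_{z_\pm<0}\chi_0(z_\pm)e^{z_\pm^2\De}\psi_\pm$ lies in $\PP$ and has $\{\tilde\psi\}=\psi$. Subtract it from $p$, and subtract the lifting $\mathsf Eu_0$ of Lemma \ref{lift} from $u$. We may thus assume that $\psi=0$, $u_0=0$ and $d(0)=0$.

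Extend $f$ and $G$ by zero to all times. If $T<\infty$, reflect $d$ evenly about $T$. Then extend $d$ by zero. The extension of $d$ has no jumps, and all the norms in $\mathcal N$ increase by at most a constant factor.

\emph{Step 2. Regularity in time.} Let $P_j$, $j\ge0$, be a Littlewood--Paley decomposition in time, localizing to $1+|\tau|\approx4^j$. Let $S_j$ and $D_j$ be the norms on the left and right of the estimate in Lemma \ref{resolvent}, with $\Lambda=2^j$.

The solution operator $\mathcal R(\lambda)$ of that lemma satisfies $\mathcal R'=-\mathcal R\iota\mathcal R$, where $\iota(u,p)=(\rho u,0,0)$. Since $\|\iota\|_{S_j\to D_j}\ls4^{-j}$, we have
\[
\|\partial_\tau^l\mathcal R(i\tau)\|_{D_j\to S_j}\ls4^{-jl}\qquad\text{for }l\le2,\quad1+|\tau|\approx4^j.
\]
After a smooth cutoff to this range, the inverse Fourier transform of $\mathcal R(i\tau)$ has operator norm at most $C4^j(1+4^j|t|)^{-2}$. Convolution with it gives a solution $(u^j,p^j)$ on $\mathbb R$ for the data $P_j(f,d,G)$, and by \eqref{LP},
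\[
\sum_j2^{j/2}\|(u^j,p^j)\|_{L^1S_j}\ls\sum_j2^{j/2}\|P_j(f,d,G)\|_{L^1D_j}\ls\mathcal N.
\]
Thus $u=\sum u^j$ and $p=\sum p^j$ satisfy all the required $\T^\alpha$ bounds on $\mathbb R$. Moreover,
\[
\|\partial_tu^j\|_{L^1\Bb}\ls4^j\|u^j\|_{L^1L^2}^{1/2}\|u^j\|_{L^1H^1}^{1/2}\ls2^{j/2}\|(u^j,p^j)\|_{L^1S_j},
\]
so $\|\partial_tu\|_{L^1\Bb}\ls\mathcal N$.

\emph{Step 3. Conclusion.} Apply \eqref{ellB} at almost every time, with force $f-\rho\partial_tu$. This gives the bound in $L^1\ddot B^{5/2}\times L^1\ddot B^{3/2}$. For $t<0$ the system is homogeneous, so $\|\sqrt\rho u\|_0$ is nonincreasing there. It tends to $0$ at $-\infty$ because $u\in W^{1,1}(\mathbb R;L^2)$. Hence $u(0)=0$. Restrict to $(0,T)$, using Lemma \ref{time}.
\end{proof}

\section{Global well-posedness: Proof of Theorem \ref{gwp}}\label{secgwp}

We assume \eqref{coercive}. The neutral case is included by a convention: the functions $\zeta$, $\zeta_0$ and $h$ below are then defined only on $\Sigma_+$, and $A\zeta=0$ on $\Sigma_-$.

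\subsection{The linearized problem}

Let $\mathbb S$ be the space of functions $\zeta$ of mean zero on $\Sigma$ with finite norm
\[
\|\zeta\|_{\mathbb S}=|\zeta(0)|_{B^2}+\|\partial_t\zeta\|_{L^1B^2}+\|A\zeta\|_{L^1B^1}.
\]
We claim that
\begin{equation}\label{SK}
\|A\zeta\|_{\mathbb K}\ls\|\zeta\|_{\mathbb S}.
\end{equation}
Let $a_j$ be the $L^1L^2$ norm of $\Delta_jA\zeta$, and let $b_j$ be the total variation in $L^2$ of its extension by zero. Then $\sum(2^ja_j+b_j)\ls\|\zeta\|_{\mathbb S}$. By \eqref{BV}, the $\T^{1/4}H^{1/2}$ norm of this block is at most $C2^{j/2}(a_j+a_j^{3/4}b_j^{1/4})\ls2^ja_j+b_j$. Summing proves \eqref{SK}.

The next lemma will be used for both the linear and the nonlinear problem.

\begin{lemma}\label{ode}
Let $s\ge1$. Suppose that on $[0,T)$ the function $E\approx\|u\|_0^2+|A^{1/2}\zeta|_0^2$ is locally absolutely continuous and satisfies
\begin{equation}\label{lyap}
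E'+c\big(\|u\|_1^2+|A\zeta|_{-1/2}^2\big)\le0.
\end{equation}
If $\zeta$ has mean zero, $\sup_t|\zeta|_s\le M$ and $E(0)\le M^2$, then $E(t)\le C_sM^2(1+t)^{-2s}$.
\end{lemma}

\begin{proof}
For $\Lambda\ge1$ and $k\ne0$,
\[
A(k)\le\Lambda A(k)^2/|k|+C(|k|/\Lambda)^{2s}.
\]
Indeed, either $\Lambda A(k)\ge|k|$, or $c\le A(k)<|k|/\Lambda$. Hence $E\ls-\Lambda E'+\Lambda^{-2s}M^2$. Choose $\Lambda=C_1(M^2/E)^{1/(2s)}$ with $C_1$ large. This gives $E'\le-cM^{-1/s}E^{1+1/(2s)}$, which we integrate.
\end{proof}

\begin{theorem}\label{linear}
Let the data of \eqref{tstokes} be as in Theorem \ref{maxreg}, and let $h\in L^1B^2$ and $\zeta_0\in B^2$ have mean zero. Consider \eqref{tstokes} with $\psi$ replaced by $\psi+A\zeta$, coupled to
\[
\partial_t\zeta=\Pi u_3+h\ \text{ on }\Sigma,\qquad\zeta(0)=\zeta_0.
\]
For $0<T\le\infty$ this system has a unique solution in $\U\times\PP\times\mathbb S$, and
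\[
\|u\|_\U+\|p\|_\PP+\|\zeta\|_{\mathbb S}\ls\mathcal N+\|h\|_{L^1B^2}+|\zeta_0|_{B^2}.
\]
\end{theorem}

\begin{proof}
Subtract the solution given by Theorem \ref{maxreg} and add its trace to $h$. We may then assume that $\mathcal N=0$. By \eqref{SK} and Theorem \ref{maxreg}, each $\zeta\in\mathbb S$ determines $(u,p)$, with $\|u\|_\U+\|p\|_\PP\ls\|\zeta\|_{\mathbb S}$. It remains to find and estimate $\zeta$.

\emph{Step 1. The equation for $\zeta$.} The field $w=u-UA\zeta$ satisfies $\partial_tw+\mathcal Lw=-UA\partial_t\zeta$ and $w(0)=-UA\zeta_0$. Put
\[
\omega(k)=\frac{A(k)}{\nu|k|},\qquad K(t)\varphi=(e^{-t\mathcal L}UA\varphi)_3|_\Sigma.
\]
Fields in $\mathcal V$ have zero flux through $\Sigma_\pm$, so $\Pi u_3=u_3$. By Duhamel's formula and Lemma \ref{symbol}, the system is equivalent to
\begin{equation}\label{volterra}
\partial_t\zeta+\omega(D)\zeta=h+RA\zeta-K(t)\zeta_0-\int_0^tK(t-\tau)\partial_t\zeta(\tau)\,d\tau.
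\end{equation}
By Lemma \ref{symbol} and \eqref{semigroup},
\begin{equation}\label{lower}
|RA\zeta|_{B^2}\ls|\zeta|_0,\qquad|K(t)\varphi|_{B^2}\ls t^{-3/4}e^{-ct}|\varphi|_{3/2}.
\end{equation}
By \eqref{coercive}, the values of $\omega$ on each dyadic shell are comparable. Integrating the equation $\partial_t\zeta+\omega(D)\zeta=F$ block by block therefore gives
\begin{equation}\label{scalar}
\|\zeta\|_{\mathbb S}\ls|\zeta_0|_{B^2}+\|F\|_{L^1B^2}.
\end{equation}
The same estimate holds with a weight $e^{-\beta t}$ in the time integrals, uniformly in $\beta\ge0$.

Suppose that $\zeta(0)=0$ and $\beta\ge1$. By \eqref{lower}, the weighted $L^1B^2$ norm of the $\zeta$-dependent terms on the right of \eqref{volterra} is at most $C\beta^{-1/4}\|e^{-\beta t}\partial_t\zeta\|_{L^1B^2}$. For large $\beta$, the contraction principle thus gives a unique solution of \eqref{volterra} in $\mathbb S(T)$ for each finite $T$.

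\emph{Step 2. A bound independent of $T$ when $h=0$.} Let $M=\|\zeta\|_{\mathbb S(T)}$ with $T<\infty$. From \eqref{lower} and \eqref{scalar},
\[
M\ls|\zeta_0|_{B^2}+\int_0^T\big(|\zeta|_0+|\partial_t\zeta|_{3/2}\big)\,dt.
\]
Since $u$ is divergence free, $|\partial_t\zeta|_{-1/2}=|u_3|_{-1/2}\ls\|u\|_0$. Interpolate $H^{3/2}$ between $B^2$ and $H^{-1/2}$, and absorb the $B^2$ term on the left. We get
\begin{equation}\label{Mbound}
M\ls|\zeta_0|_{B^2}+\int_0^TE_0^{1/2}\,dt,\qquad E_0:=\tfrac12\|\sqrt\rho u\|_0^2+\tfrac12|A^{1/2}\zeta|_0^2.
\end{equation}
The energy identity is $E_0'=-\mathfrak a(u,u)$.

Let $W=\mathcal W(|D|^{-1}A\zeta)$. By \eqref{W},
\[
\|W\|_0\ls|A^{1/2}\zeta|_0,\qquad\|W\|_1\ls|A\zeta|_{-1/2},\qquad\|\partial_tW\|_0\ls|u_3|_{1/2}\ls\|u\|_1.
\]
Testing the momentum equation with $W$ gives
\[
\frac d{dt}(\rho u,W)=(\rho u,\partial_tW)-\mathfrak a(u,W)-\big||D|^{-1/2}A\zeta\big|_0^2\le C\|u\|_1^2-c|A\zeta|_{-1/2}^2.
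\]
So for small fixed $\epsilon$, the function $E=E_0+\epsilon(\rho u,W)$ is comparable to $E_0$ and satisfies \eqref{lyap}. Lemma \ref{ode} with $s=2$, together with the monotonicity of $E_0$, yields
\[
E_0(t)^{1/2}\ls\min\{|\zeta_0|_{B^2},\ Mt^{-2}\}.
\]
The integral in \eqref{Mbound} is therefore at most $C(\tau|\zeta_0|_{B^2}+M/\tau)$ for every $\tau>0$. Fixing $\tau$ large, we obtain $M\ls|\zeta_0|_{B^2}$, uniformly in $T$.

\emph{Step 3. General $h$.} Write the solution of Step 2 as $Z(t)\zeta_0$. For $\zeta$ extended by zero to $t<0$, equation \eqref{volterra} is a convolution equation with source $\delta_{t=0}\,\zeta_0+h$. Its solution is thus $Z(t)\zeta_0+\int_0^tZ(t-\tau)h(\tau)\,d\tau$. Step 2 and Minkowski's inequality give the estimate.
\end{proof}

\subsection{The nonlinear problem}

\subsubsection{The surface unknown}

On $\Sigma$ let $\mathcal B=(\na X_\ast)^{-T}$ and $y=\mathcal B\na\xi_3=(\na\eta)\circ X_\ast$. Then
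\[
H\circ X_\ast=\mathcal B_{ij}\partial_j\Big(\frac{y_i}{\sqrt{1+y\cdot y}}\Big)=:\De\xi_3+Q(\xi).
\]
The remainder $Q$ is a finite sum of terms $F_1(\na\xi)\,\partial_j\big(F_2(\na\xi)\partial_l\xi_3\big)$, with $F_1,F_2$ analytic near $0$ and $F_1(0)F_2(0)=0$. By Lemma \ref{products}, $Q$ is analytic from a ball in $B^2(\Sigma)$ to $B^0(\Sigma)$, and
\begin{equation}\label{Q}
\begin{gathered}
|Q(\xi)|_{B^0}\ls|\xi|_{B^2}|\Pi\xi_3|_{B^2},\qquad|Q(\xi)|_{-1/2}\ls|\xi|_{B^2}|\Pi\xi_3|_{3/2},\\
|Q'(\xi)u|_{B^0}\ls|\xi|_{B^2}|u|_{B^2}.
\end{gathered}
\end{equation}
Define
\begin{equation}\label{zeta}
\zeta=\Pi\xi_3-\sigma A^{-1}\Pi Q(\xi),\qquad\text{so that}\quad A\zeta=\Pi(\phi\circ X_\ast).
\end{equation}
By \eqref{coercive}, $\sigma A^{-1}$ gains two derivatives \emph{uniformly in $\sigma$}. Suppose that $|\xi|_{B^2}$ is small and that $\eta$ has mean zero. Then \eqref{Q} and Lemma \ref{products} give
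\begin{equation}\label{equiv}
|\zeta|_{B^2}\approx|\Pi\xi_3|_{B^2}\approx|\eta|_{B^2},\qquad|\zeta|_{3/2}\ls|\eta|_{3/2}.
\end{equation}

Take the components of the boundary condition in \eqref{lag} along $\partial_1X$, $\partial_2X$ and $n$. Then \eqref{lag} becomes the system of Theorem \ref{linear}, with $\psi=0$, with $\zeta_0$ given by \eqref{zeta}, and with
\begin{equation}\label{nonlin}
\begin{aligned}
f&=\mu(\Delta_\A-\Delta)u-(\nabla_\A-\nabla)p,&d&=(\delta_{ij}-J\A_{ij})\partial_ju_i,\\
G_i&=\mu\big((\D_\A u)n\cdot\partial_iX-(\D u)_{i3}\big)\quad(i=1,2),&
G_3&=\mu\big((\D_\A u)n\cdot n-(\D u)_{33}\big),\\
h&=-\sigma A^{-1}\Pi\,Q'(\xi)u.
\end{aligned}
\end{equation}
Here $n$ is defined in the bulk by the same formula as on $\Sigma$.

\subsubsection{Nonlinear estimates}

\begin{lemma}\label{nonlinear}
Let $\xi_0\in\ddot B^{5/2}\cap H^1(\Omega)$, $(u,p)\in\U\times\PP$ and $\xi=\xi_0+\int_0^tu$. If $\epsilon:=\|\xi_0\|_{\ddot B^{5/2}}+\|u\|_\U$ is below a fixed constant, then
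\[
\|f\|_{\mathbb F}+\|(d,G)\|_{\mathbb G}+\|\partial_td\|_{\T^{1/4}H^\ast}+\|h\|_{L^1B^2}\ls\epsilon\,(\|u\|_\U+\|p\|_\PP).
\]
On the corresponding set in the complexified spaces, these terms are holomorphic in $(\xi_0,u,p)$. Also $d(0)=\dv(u(0)-w_0)$, where $w_0=(J\A^Tu)|_{t=0}$.
\end{lemma}

\begin{proof}
Let $\mathbb M$ be the Banach algebra with norm $\|a(0)\|_{\ddot B^{3/2}}+\|\partial_ta\|_{L^1\ddot B^{3/2}}$. By Lemmas \ref{products} and \ref{time}, it acts by multiplication on $\mathbb F$, $\mathbb G$ and $\T^{1/4}L^2$. We have $\|\nabla\xi\|_{\mathbb M}\ls\epsilon$. The quantities $\A-I$, $J-1$ and $n-e_3$ are convergent power series in $\nabla\xi$ without constant term, so they are $O(\epsilon)$ in $\mathbb M$.

Since $\nabla u\in\mathbb G$, the bounds for $d$ and $G$ follow. For $f$ write
\[
(\Delta_\A-\Delta)u=(\A_{ij}-\delta_{ij})\partial_j(\A_{il}\partial_lu)+\partial_i\big((\A_{il}-\delta_{il})\partial_lu\big),
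\]
and use that the gradient maps $\PP\supset\mathbb G$ to $\mathbb F$. The bound for $h$ follows from \eqref{Q} and the trace theorem.

By the Piola identity, $d=\dv\mathbf r$ in each layer, where $\mathbf r=(I-J\A^T)u$. This field vanishes on $\Sigma_b$. Its third component $u_3-u\cdot(\partial_1X\times\partial_2X)$ has no jump across $\Sigma_-$. Hence $d=\dv\mathbf r$ also holds in $H^\ast$, which gives the formula for $d(0)$. Finally,
\[
\partial_t\mathbf r=(I-J\A^T)\partial_tu-\partial_t(J\A^T)u.
\]
The first term is $O(\epsilon\|u\|_\U)$ in $\T^{1/4}L^2$. In the second, $\partial_t(J\A^T)$ is $O(\|u\|_\U)$ in $\mathbb G\subset\T^{1/4}L^6$. The supremum and the total variation of $u$ in $L^3\supset\Bb$ are $O(\|u\|_\U)$. So Lemma \ref{time} bounds the product in $\T^{1/4}L^2$.

Each term has been built from convergent power series in Banach algebras and bounded multilinear maps. This gives holomorphy.
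\end{proof}

\subsubsection{The fixed point}

\begin{proof}[Proof of Theorem \ref{gwp}]
\emph{Step 1. Existence and analyticity.} We allow a general initial map. Let $\mathcal Y$ be the Banach space of pairs $\gamma=(\xi_0,w_0)$ with $\xi_0\in B^{5/2}(\Omega)$, $w_0\in\Bb$ and $\dv w_0=0$. For small $\gamma$ put $u_0=J(0)^{-1}\nabla X(0)w_0$. This is holomorphic in $\gamma$ with values in $\Bb$, because $B^{3/2}(\Omega)$ acts on $L^2$ and on $\Hb$.

Given $z=(u',p)\in\U\times\PP$ with $u'(0)=0$, set $u=\mathsf Eu_0+u'$ and compute \eqref{nonlin}. Since $d(0)=\dv u_0$, Theorem \ref{linear} gives a solution $(\tilde u,\tilde p,\tilde\zeta)$. Define $\Phi(z,\gamma)=(\tilde u-\mathsf Eu_0,\tilde p)$. By Lemma \ref{nonlinear}, $\Phi$ is holomorphic on a fixed ball, and
\[
\|\Phi(z,\gamma)\|\ls\|\gamma\|+(\|z\|+\|\gamma\|)^2.
\]
Choose a small radius $r_0$, and then $\delta_0\ll r_0$. By Cauchy's estimate, for $\|\gamma\|\le\delta_0$ the map $\Phi(\cdot,\gamma)$ is a $\frac12$-contraction of the ball $\|z\|\le r_0$ into itself. Its fixed point is a uniform limit of holomorphic iterates. We obtain a holomorphic map $\gamma\mapsto\mathcal S(\gamma)=(u,p)$, which is real for real data and satisfies $\|\mathcal S(\gamma)\|\ls\|\gamma\|$.

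At the fixed point, $\tilde\zeta$ has the same initial value and time derivative as the function \eqref{zeta}. So the two agree, and \eqref{lag} holds.

For admissible data take $\xi_0=\bar\eta_0e_3$. Extend $\xi$ by zero below $\Sigma_b$. Since $\nabla\xi$ is uniformly small, $X(t)$ is bi-Lipschitz, as is $X_\ast(t)$ on each of $\Sigma_\pm$. Hence $X(t,\Sigma_\pm)$ are graphs, and $X(t,\Omega_\pm)$ are the layers that they bound. Since $\partial_tJ=0$, the functions $\eta_\pm$ keep mean zero. Lemma \ref{products} gives $|\eta|_{B^2}\ls|\xi|_{B^2}$. Bi-Lipschitz maps of $\Omega$ that fix $\Sigma_b$ preserve $L^2$ and $\Hb$, and hence $\Bb$. This proves the bound for $\Z$.

\emph{Step 2. Uniqueness.} For any solution with these data, let $y(T)=\|u\|_{\U(T)}+\|p\|_{\PP(T)}$. By Lemma \ref{time}, $y$ is continuous and $y(0+)=\|u_0\|_{\Bb}$. While $y$ is small, the function \eqref{zeta} lies in $\mathbb S(T)$; here $A\zeta\in L^1B^1$ is read off from the boundary condition. Theorem \ref{linear} and Lemma \ref{nonlinear} then give $y\ls\delta+(\delta+y)y$. By continuity, $y\ls\delta$ for all $T$. For small $\delta$ the solution is therefore the fixed point of the contraction on $(0,T)$.

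\emph{Step 3. Continuity in $\sigma$.} Let $\sigma^n\to\sigma$ in $\mathcal K$, with corresponding operators $A^n$. The contractions are uniform, so it suffices to show that $\Phi_{\sigma^n}(z,\gamma)\to\Phi_\sigma(z,\gamma)$ for fixed $z$ and $\gamma$. The data $h$ and $\zeta_0$ converge by dominated convergence on the Fourier side. It remains to prove strong convergence of the linear solution operators.

Let $(u,p,\zeta)$ solve the linear problem for $\sigma$, and let $\zeta^N=\sum_{j\le N}\Delta_j\zeta$. Then $(u,p,\zeta^N)$ solves the problem for $\sigma^n$, with $\psi$, $h$ and $\zeta_0$ changed by
\[
A\zeta-A^n\zeta^N,\qquad\partial_t(\zeta^N-\zeta),\qquad(\zeta^N-\zeta)(0).
\]
By \eqref{SK}, these changes have norm at most $C\|\zeta-\zeta^N\|_{\mathbb S}+C_N|\sigma^n-\sigma|\,\|\zeta\|_{\mathbb S}$. Apply Theorem \ref{linear} and let $n\to\infty$, then $N\to\infty$.
\end{proof}

In the stable case we may also apply Theorem \ref{linear} and Lemma \ref{nonlinear} starting from any time $t_0$. The nonlinear terms can be absorbed, and \eqref{equiv} gives
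\begin{equation}\label{restart}
\sup_{t\ge t_0}\Z(t)+\int_{t_0}^\infty\big(\|u\|_{\ddot B^{5/2}}+|A\zeta|_{B^1}\big)\,dt\ls\Z(t_0).
\end{equation}

\begin{lemma}\label{local}
For arbitrary $\rj$ and $\sigma_\pm\ge0$, there are $T_0,\delta_\ast>0$ such that admissible data with $\Z(0)\le\delta_\ast$ generate a unique solution on $[0,T_0]$. On $[t_0,T_0]$ it satisfies \eqref{restart}, with $A$ replaced by $A+\kappa$ both there and in \eqref{zeta}, for a fixed constant $\kappa$. It also satisfies \eqref{equiv}.
\end{lemma}

\begin{proof}
Choose $\kappa$ so that $A+\kappa$ satisfies \eqref{coercive}. Theorem \ref{linear} applies to $A+\kappa$, since its proof used only \eqref{coercive}. The only change in the nonlinear problem is the additional force $\psi=-\kappa\Pi\xi_3$. By \eqref{BV}, for $T\le1$,
\begin{equation}\label{short}
\|\Pi\xi_3\|_{\mathbb K(T)}\ls T^{3/4}\big(|\Pi\xi_3(0)|_{B^2}+\|u\|_{\U(T)}\big).
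\end{equation}
For small $T_0$, this term is absorbed in each of the arguments above.
\end{proof}

\section{Decay: Proof of Theorem \ref{decay}}\label{secdecay}

\subsection{Regularity of the free surfaces}

\begin{proposition}\label{regular}
If $s>2$ and $M<\infty$, then $\sup_{t\ge0}|\eta(t)|_s\le C(s,M)$.
\end{proposition}

\begin{proof}
Constants in this proof may depend on $s$ and $M$. We write $(c_j)$ for sequences whose $\ell^2$ norm is bounded by such a constant. Put $\theta=s-2$ and fix an integer $l_0>\theta$.

\emph{Step 1. Relabelling.} Let $\chi(x_3)$ be smooth, equal to $1$ for $x_3\ge-\ell$ and to $0$ for $x_3\le-2\ell$. For $i\in\{1,2\}$ and $|a|\le1$, set $\tau_a(x)=x+a\chi(x_3)e_i$. This map preserves volume and the layers $\Omega_\pm$, and it is a translation on $\Sigma$. Hence $(u,p)\circ\tau_a$ solves \eqref{lag} with data $(a\chi e_i,0)+\gamma(a)\in\mathcal Y$, where
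\[
\gamma(a)=\big(\xi_0\circ\tau_a,\ (\nabla\tau_a)^{-1}(w_0\circ\tau_a)\big),\qquad\|\gamma(a)\|_{\mathcal Y}\ls\delta.
\]
Let $\Psi(a,\gamma)$ be the velocity component of $\mathcal S((a\chi e_i,0)+\gamma)$. For a fixed small $a_0$, this map is defined for $|a|\le a_0$ and $\gamma$ in a fixed ball. By Cauchy's estimates, all its derivatives are bounded there. Also $\Psi(a,0)=0$. If $\delta$ is small, independently of $s$, uniqueness of the fixed point gives
\[
u\circ\tau_a=\Psi(a,\gamma(a)),\qquad|a|\le a_0.
\]

\emph{Step 2. Regularity of $\gamma$ in $a$.} Let $r=s-3/2$ and $r'=\min\{r,1\}>1/2$. We have $w_0\in\ddot H^r\cap\Bb$ by Lemma \ref{products}. Its traces on $\Sigma_-$ therefore agree, and $w_0\in H^{r'}(\Omega)$.

Let $\tilde\chi(x_3)$ equal $1$ on $\operatorname{supp}\chi$ and vanish near $\Sigma_b$. The horizontal blocks satisfy
\[
\|\Delta_j(\tilde\chi w_0)\|_{L^2}\le c_j2^{-jr},\qquad\|\Delta_j(\tilde\chi w_0)\|_{H^{r'}(\Omega)}\le c_j2^{-j(r-r')}.
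\]
By interpolation, $\|\Delta_j(\tilde\chi w_0)\|_{\Bb}\le c_j2^{-j\theta}$. From \eqref{theta} we also have $\|\Delta_j\xi_0\|_{B^{5/2}}\le c_j2^{-j\theta}$. The part $(1-\tilde\chi)w_0$ is unaffected by $\tau_a$.

Now $\partial_a(f\circ\tau_a)=(\chi\partial_if)\circ\tau_a$, so each $a$-derivative of the $j$th block costs a factor $C2^j$. Multiply $\gamma$ by a cutoff supported in $(-1,1)$ and equal to $1$ on $[-a_0,a_0]$. We have shown that $\gamma=\sum_j\gamma_j$ in $B^{5/2}\times\Bb$, with
\begin{equation}\label{pieces}
\sup_a\|\partial_a^l\gamma_j\|\le c_j2^{j(l-\theta)},\qquad0\le l\le l_0.
\end{equation}

The $m$th Littlewood--Paley block of $\gamma_j$ in the variable $a$ has norm at most $Cc_j2^{-j\theta}\min\{1,2^{(j-m)l_0}\}$. By Young's and Bernstein's inequalities, \eqref{pieces} thus remains true if we redefine $\gamma_j$ to be the $j$th block of $\gamma$ in $a$. With this choice the $\gamma_j$ take values in the closed subspace $\mathcal Y$, and their partial sums have norm $O(\delta)$.

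\emph{Step 3. Composition.} We use Meyer's telescoping argument; see \cite[Chapter 2]{BCD}. With $\gamma_{<j}=\sum_{m<j}\gamma_m$, we have $u\circ\tau_a=\sum_ju_j(a)$, where
\[
u_j(a)=\int_0^1D_\gamma\Psi(a,\gamma_{<j}+\lambda\gamma_j)\,d\lambda\ \gamma_j.
\]
The $l$th derivative of $\gamma_{<j}+\lambda\gamma_j$ is $O(2^{jl})$. By the chain rule, $u_j$ satisfies \eqref{pieces} in $\U(\infty)$ for $|a|\le a_0$.

Fix $t$ and put $Y=(\xi(t)-\xi_0)|_\Sigma=\int_0^tu|_\Sigma$. The linear map $u\mapsto Y$ is bounded from $\U(\infty)$ to $H^2(\Sigma)$, uniformly in $t$. Let $\mathrm d_a$ be the difference operator with step $ae_i$. For $0<a\le a_0/l_0$,
\[
|\mathrm d_a^{l_0}Y|_2\ls\sum_jc_j2^{-j\theta}\min\{1,2^ja\}^{l_0}.
\]
It follows that $\int_0^{a_0/l_0}a^{-2\theta-1}|\mathrm d_a^{l_0}Y|_2^2\,da\le C$ for $i=1,2$. By Plancherel's theorem, $|Y|_s\le C$. Thus $|\xi(t)|_s\le C$, and Lemma \ref{products} gives the same bound for $\eta=\xi_3\circ X_\ast^{-1}$.
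\end{proof}

\subsection{Energy estimates}

Integrals over $\Sigma$ below are sums over the two surfaces. The physical energy is
\[
\E=\frac12\int_{\Omega(t)}\rho|v|^2+\E_p,\qquad\E_p=\int_\Sigma\Big(\frac12\tilde\rho g\eta^2+\sigma(\Upsilon-1)\Big).
\]
The next lemma does not use \eqref{coercive}. Cross terms such as $I$ below are a familiar device in this subject; compare \cite{JP,MPS}.

\begin{lemma}\label{energy}
Let a solution satisfy $\sup_t\Z\le\delta_1$, where $\delta_1>0$ is a small constant. Then
\begin{equation}\label{en}
\E'=-\frac12\int_{\Omega(t)}\mu|\D v|^2\le-c\|v\|_1^2,\qquad|\partial_t\eta|_{1/2}\ls\|v\|_1.
\end{equation}
Let $\varphi=m(D)\eta$, where $m$ is real and even, and $|m(k)|\ls|k|$ for $k\neq0$. There is a locally absolutely continuous function $I(t)$ with
\begin{equation}\label{virial}
|I|\ls\|v\|_0|\varphi|_{-1/2},\qquad\Big|I'+\int_\Sigma\phi\varphi\Big|\ls\|v\|_1^2+\|v\|_1|\varphi|_{1/2}.
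\end{equation}
\end{lemma}

\begin{proof}
The bound for $\partial_t\eta=v\cdot(-\na\eta,1)$ holds because $B^1$ acts on $H^{1/2}$. Locally in time we also have $\eta\in L^\infty H^2$ and $\partial_t\eta\in L^1B^1$, so $\E_p'=\int_\Sigma\phi\,\partial_t\eta$. Testing the momentum equation with $v$ gives the identity in \eqref{en}. Korn's inequality transfers to $\Omega(t)$ because $\Theta=\Theta[\eta(t)]$ is $C^1$-close to the identity.

Let $W=\mathcal W\varphi$ and $\mathcal M=\nabla\Theta/\det\nabla\Theta$, and define $w$ on $\Omega(t)$ by $w\circ\Theta=\mathcal MW$. Then $w$ is divergence free, vanishes near $\Sigma_b$, and equals $\varphi e_3$ on $\Gamma_\pm(t)$. Since $\mathcal M\in B^{3/2}(\Omega)$, we have $w\in H^1(\Omega(t))$ and $\|w\|_j\ls|\varphi|_{j-1/2}$ for $j=0,1$. Its time derivative is given by
\[
(\partial_tw)\circ\Theta=(\partial_t\mathcal M)W+\mathcal M\partial_tW-\partial_t\bar\eta\,(\partial_3w)\circ\Theta.
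\]
Both this and $v\cdot\nabla w$ lie in $L^1L^2$ locally in time. So $I=\int\rho v\cdot w$ is locally absolutely continuous, and
\[
I'=\int\rho v\cdot(\partial_tw+v\cdot\nabla w)-\frac12\int\mu\D v:\D w-\int_\Sigma\phi\varphi.
\]
By \eqref{W} and \eqref{theta},
\[
\|\partial_t\mathcal M\|_0+\|\partial_t\bar\eta\|_{L^6}+\|\partial_tW\|_0\ls|\partial_t\eta|_{1/2}\ls\|v\|_1.
\]
Also $\|v\|_{L^3}\ls\Z\ls1$. H\"older's inequality and the embedding $H^1\subset L^6$ now give \eqref{virial}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{decay}]
(1) The functions $u$ and $\zeta$ have integrable time derivatives in $\Bb$ and $B^2$, so they converge as $t\to\infty$. Their limits vanish because $u$ and $A\zeta$ are integrable. Hence $\Z\to0$.

Suppose that $\sigma_\ast>0$. Since $A(k)\gtrsim\sqrt{\sigma_\ast}|k|$, estimate \eqref{restart} gives $\int_{t_0}^\infty\Z\ls\sigma_\ast^{-1/2}\Z(t_0)$. Using \eqref{restart} once more, we get
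\[
T\Z(t_0+T)\ls\int_{t_0}^{t_0+T}\Z\ls\sigma_\ast^{-1/2}\Z(t_0).
\]
So $\Z$ is halved over each interval of length $C\sigma_\ast^{-1/2}$, which proves exponential decay at the stated rate.

(2) Since $\na\eta$ is small, \eqref{coercive} gives $\E\approx\|v\|_0^2+|A^{1/2}\eta|_0^2$. Moreover,
\[
\sigma|H-\De\eta|_{-1/2}\ls\sigma|(\Upsilon^{-1}-1)\na\eta|_{1/2}\ls\delta\sigma|\eta|_{3/2}\ls\delta|A\eta|_{-1/2}.
\]
Take $\varphi=|D|^{-1}A\eta$ in Lemma \ref{energy}. Then $\int_\Sigma\phi\varphi\ge c|A\eta|_{-1/2}^2$ and $|I|\ls\E$. For small fixed $\epsilon$, the function $E=\E+\epsilon I$ is comparable to $\E$ and satisfies \eqref{lyap}, with $(v,\eta)$ in place of $(u,\zeta)$.

The norm $|\eta|_s$ is bounded, by Proposition \ref{regular} if $s>2$ and by Theorem \ref{gwp} if $s=2$. Lemma \ref{ode} gives $\E(t)\le C(1+t)^{-2s}$. Interpolation between $L^2$ and $H^s$ then gives the decay of $|\eta|_r$.

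The last estimate follows from \eqref{restart} if $s=2$ or $t\le2$. Otherwise, by \eqref{en}, there is $t_0\in[t/2,t]$ with $\|v(t_0)\|_1\le Ct^{-s}$. Also
\[
|\eta(t_0)|_{B^2}\ls|\eta(t_0)|_0^{1-2/s}|\eta(t_0)|_s^{2/s}\le Ct^{2-s}.
\]
Thus $\Z(t_0)\le Ct^{2-s}$, and \eqref{restart} finishes the proof.
\end{proof}

\section{Sharpness and instability: Proofs of Theorems \ref{sharp} and \ref{unstable}}\label{secsharp}

\subsection{Slowly decaying solutions}

\begin{proof}[Proof of Theorem \ref{sharp}(1)]
Let $v_0=0$. On a surface where $\sigma=\sigma_\ast$, take $\eta_0=\varepsilon\lambda^{-s}\cos(\lambda x_1)$, with $1\le\lambda\in L_1^{-1}\mathbb Z$. Leave the other surface flat. For a small fixed $\varepsilon$, we have $M\le1$ and $\Z(0)\le\delta$ for all $\lambda$. Also $\E(0)\ls\varepsilon^2\lambda^{-2s}(1+\sigma_\ast\lambda^2)$. By \eqref{en}, on the perturbed surface,
\[
\Big|\int(\eta(t)-\eta_0)\cos(\lambda x_1)\Big|\ls\lambda^{-1/2}\int_0^t\|v\|_1\ls\varepsilon\lambda^{-s}\sqrt{t(\lambda^{-1}+\sigma_\ast\lambda)}.
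\]
So this Fourier coefficient keeps half its size as long as $t(\lambda^{-1}+\sigma_\ast\lambda)\le c$.

If $\sigma_\ast=0$, choose $\lambda\approx C(1+t)$ with $C$ large. Then $|\eta(t)|_r\gtrsim\varepsilon\lambda^{r-s}$. If $\sigma_\ast>0$, choose $s=2$ and $\lambda\approx\sigma_\ast^{-1/2}$.
\end{proof}

\subsection{Growth of the slope}

\begin{proof}[Proof of Theorem \ref{sharp}(2)]
Choose $\Psi_0\in C_c^\infty(\mathbb R^2)$ with $\partial_1\De\Psi_0(0)=1$. On $\mathbb R^3$ put
\[
\Psi=\chi_0(x_3)\big(\Psi_0+\tfrac12x_3^2\De\Psi_0\big),\qquad V=(-\na\partial_3\Psi,\ \De\Psi).
\]
Then $\dv V=0$, $\partial_1V_3(0)=1$, and $(\D V)e_3=0$ on $\{x_3=0\}$. For large $n$ define
\[
w^n=\frac\varepsilon n\sum_{j=n+1}^{2n}2^{-j}V\big(2^j(x-e_3)\big),\qquad v_0^n=-\frac{\mu_+}{\rho_+}\Delta w^n.
\]
These fields are supported near the point $e_3\in\Sigma_+$. They satisfy $\mathcal Lw^n=v_0^n$, with zero pressure, and $\partial_1w_3^n(e_3)=\varepsilon$.

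The $j$th term of $v_0^n$ has $H^l$ norm $O(\varepsilon n^{-1}2^{j(l-1/2)})$ for $l=0,1$. By real interpolation,
\[
\|v_0^n\|_{\Bb}\ls\varepsilon,\qquad\|v_0^n\|_{B^{1/2}_{2,q}}\le C_q\varepsilon n^{1/q-1}.
\]
For small $\varepsilon$, Theorem \ref{gwp} gives global solutions $u^n$ with these velocities and $\eta_0=0$.

Here $A\zeta=\tilde\rho g\Pi\xi_3$. Theorem \ref{maxreg}, Lemma \ref{nonlinear} and \eqref{short} yield
\[
\|u^n-e^{-t\mathcal L}v_0^n\|_{\U(T)}\ls\varepsilon^2+T^{3/4}\varepsilon,\qquad T\le1.
\]
Take $T=t_n=2^{-n}$. Then $\int_0^{t_n}e^{-t\mathcal L}v_0^n\,dt=w^n-e^{-t_n\mathcal L}w^n$. Since $\|w^n\|_1\ls2^{-3n/2}$, the last term tends to $0$ in $\ddot B^{5/2}$ by \eqref{semigroup}. Therefore
\[
\partial_1\xi_3^n(t_n,e_3)=\varepsilon+O(\varepsilon^2)+o(1).
\]
Fix $\varepsilon$ small and discard finitely many $n$. The identity $(\na\eta)\circ X_\ast=\mathcal B\na\xi_3$ gives $\|\na\eta^n(t_n)\|_{L^\infty}\ge\varepsilon/4$.
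\end{proof}

\subsection{Instability up to the critical surface tension}

\begin{proof}[Proof of Theorem \ref{unstable}]
For the given data,
\[
\frac12\int\big(\sigma_-|\na\eta_{0,-}|^2-\rj g\,\eta_{0,-}^2\big)\le0,
\]
with strict inequality if $\sigma_-=0$. Also $\Upsilon-1<\frac12|\na\eta|^2$ wherever $\na\eta\ne0$. Hence $\E(0)<0$, including when $\sigma_-=\sigma_c$.

Take $T_0$ and $\delta_\ast$ from Lemma \ref{local}, decreasing $\delta_\ast$ so that Lemma \ref{energy} applies to the local solutions. As long as $\Z(mT_0)\le\delta_\ast$, we can restart at time $mT_0$ from the initial map $\Theta[\eta(mT_0)]$. By Lemma \ref{products}, the pieces can be relabelled to form a single solution.

Suppose that this never stops. Then the solution is global and $\sup\Z\ls\delta_\ast$. In particular $\E$ is bounded below, so $\int_0^\infty\|v\|_1^2<\infty$ by \eqref{en}. Integration by parts gives
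\[
\int_\Sigma\phi\eta=\int_\Sigma\Big(\tilde\rho g\eta^2+\sigma\frac{\Upsilon^2-1}{\Upsilon}\Big)=2\E_p-\int_\Sigma\sigma\frac{(\Upsilon-1)^2}{\Upsilon}\le2\E(0).
\]
Apply \eqref{virial} with $\varphi=\eta$. The function $I$ is bounded, and
\[
I'\ge2|\E(0)|-C\big(\|v\|_1^2+\|v\|_1\big).
\]
Integrating over $(0,T)$ gives $2|\E(0)|T\le C(1+\sqrt T)$ for all $T$, which is impossible. So there is a step $[t_0,t_0+T_0]$ with $\Z(t_0)\le\delta_\ast<\Z(t_0+T_0)$.

Now let $\sigma_\pm>0$, and let $\vartheta$ be the supremum of $|\eta_-|_0$ over this step. We may assume $\vartheta\le1$. Since $\E<0$, we have $\|v\|_0+|\eta|_0\ls\vartheta$ throughout the step. By Lemma \ref{local}, and because $\sigma_\pm>0$, there is a time $t_1$ in the step with $\|u(t_1)\|_1+|\zeta(t_1)|_3\ls1$. At that time, \eqref{equiv} and interpolation give
\[
|\zeta|_{3/2}\ls|\eta|_0^{1/4}|\eta|_2^{3/4}\ls\vartheta^{1/4},\qquad|\zeta|_{B^2}\ls|\zeta|_{3/2}^{2/3}|\zeta|_3^{1/3}\ls\vartheta^{1/6},\qquad\|u\|_{\Bb}\ls\vartheta^{1/2}.
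\]
The local form of \eqref{restart} now yields $\delta_\ast<\Z(t_0+T_0)\ls\Z(t_1)\ls\vartheta^{1/6}$. This bounds $\vartheta$ from below, independently of $\varepsilon$.
\end{proof}

\appendix

\section{Function spaces}\label{app}

\subsection{Products and changes of variables}

\begin{lemma}\label{products}
Consider functions on $\TT$, with $n=2$, or on a periodic Lipschitz layer, with $n=3$.
\begin{enumerate}
\item $B^{n/2}$ is a Banach algebra of continuous functions and is stable under composition with smooth functions. It acts by multiplication on $H^r$ for $0\le r<n/2$ and on $B^r$ for $0<r\le n/2$. On $\TT$ it also acts on $H^{-1/2}$ and $B^0$. For $t>n/2$, the space $H^t$ is stable under composition with smooth functions and acts on $H^r$ for $0\le r\le t$.
\item Let $\Xi$ be a bi-Lipschitz map between such domains, with $\nabla\Xi\in B^{n/2}$. Composition with $\Xi^{\pm1}$ is bounded on $H^r$ for $0\le r<n/2+1$ and on $B^r$ for $0<r\le n/2+1$. If $\nabla\Xi\in H^{s-1}$ with $s>n/2+1$, it is also bounded on $H^s$. For fixed domains, the bounds depend only on the indicated norms and the Lipschitz constants.
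\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from the standard product and composition laws \cite[Chapter 2]{BCD}, by extension and interpolation. In part (2), boundedness on $H^r$ for $0\le r\le1$ follows by a change of variables and interpolation. The formulas
\[
\nabla(f\circ\Xi)=\nabla\Xi^T(\nabla f)\circ\Xi,\qquad\nabla(f\circ\Xi^{-1})=(\nabla\Xi^{-T}\nabla f)\circ\Xi^{-1}
\]
and part (1) raise the exponent by one, which proves the Sobolev assertions. Interpolation gives $B^r$ for $r<n/2+1$. One more use of the formulas gives $B^{n/2+1}$.
\end{proof}

\subsection{Regularity in time}

For $f:\mathbb R\to Y$ and $0<\alpha<1$, we use the standard equivalences
\begin{equation}\label{LP}
\|f\|_{B^\alpha_{1,1}}\approx\|f\|_{L^1}+\int_0^\infty\|f(\cdot+h)-f\|_{L^1}\frac{dh}{h^{1+\alpha}}\approx\sum_{j\ge0}4^{j\alpha}\|P_jf\|_{L^1};
\end{equation}
see \cite{Am}. Let $\Var f$ denote the total variation. Since $\|f(\cdot+h)-f\|_{L^1}\le\min\{2\|f\|_{L^1},h\Var f\}$, we have
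\begin{equation}\label{BV}
\|f\|_{B^\alpha_{1,1}}\ls\|f\|_{L^1}+\|f\|_{L^1}^{1-\alpha}(\Var f)^\alpha.
\end{equation}

\begin{lemma}\label{time}
Let $a(t):Y\to Y'$ be a family of bounded operators with bounded variation in $t$. Then
\[
\|af\|_{B^\alpha_{1,1}(Y')}\ls(\sup\|a\|+\Var a)\|f\|_{B^\alpha_{1,1}(Y)}.
\]
In particular, restriction to intervals is uniformly bounded. The norm of $\mathbf 1_{(0,T)}f$ is continuous in $T$ and tends to $0$ as $T\to0$.
\end{lemma}

\begin{proof}
Normalize so that $\sup\|a\|+\Var a=1$. By Bernstein's inequality,
\[
\Var(aP_jf)\le\|\partial_tP_jf\|_{L^1}+\|P_jf\|_{L^\infty}\ls4^j\|P_jf\|_{L^1}.
\]
Apply \eqref{BV} to $aP_jf$ and sum, using \eqref{LP}. The last assertions follow from \eqref{BV} when $f\in W^{1,1}$, and by density in general.
\end{proof}

\subsection{Lifting of the initial velocity}

\begin{lemma}\label{lift}
We have $\Bb=(L^2,\Hb)_{1/2,1}$. There is a bounded linear map $\mathsf E:\Bb\to\U(\infty)$ with $(\mathsf Eu_0)(0)=u_0$.
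\end{lemma}

\begin{proof}
Extension by zero shows that the interpolation space is contained in $\Bb$. Conversely, extend $u_0\in\Bb$ by zero below $\Sigma_b$, and then by even reflection across $\Sigma_+$. Let $\varphi_j$ be a mollifier at scale $2^{-j}$, supported in the cone $\{x_3>\|\na b\|_{L^\infty}|x_\ast|\}$. Then $u_0*\varphi_j$ vanishes on $\Sigma_b$. Put $u_{0,j}=u_0*(\varphi_j-\varphi_{j-1})$, with $\varphi_{-1}=0$. The characterization of $B^{1/2}$ by differences gives
\[
u_0=\sum_{j\ge0}u_{0,j},\qquad\|u_{0,j}\|_{H^l(\Omega)}\le c_j2^{j(l-1/2)}\quad(0\le l\le3),\qquad\sum_jc_j\ls\|u_0\|_{\Bb}.
\]
This proves the reverse inclusion.

Set $\mathsf Eu_0=\sum_je^{-4^jt}u_{0,j}$. The scalar function $e^{-4^jt}$ has $L^1$ norm $4^{-j}$, and by \eqref{BV} its $\T^\alpha$ norm is $O(4^{j(\alpha-1)})$. Each norm in the definition of $\U$ is therefore $O(c_j)$ on the $j$th term.
\end{proof}

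\end{document}
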